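\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Satisfiability gaps of operator CSPs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint satisfaction problem (CSP) has a satisfiability gap if two of the
following notions differ on it: classical satisfiability, satisfiability by
matrices, and satisfiability by operators on an infinite-dimensional Hilbert
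space. Bulatov and \v{Z}ivn\'y showed that CSPs of bounded width have no gaps
and that all other CSPs inherit the gaps of linear equations modulo a prime.

We give a short proof of their classification that quotes no result about
operator satisfiability. For bounded width, one identity shows that the nonzero
products of spectral projections form a locally consistent instance. For
unbounded width, one reduction suffices, and we construct the gap instances from
scratch. A regular simplex separates classical from finite-dimensional
satisfiability modulo every prime. Eight affine involutions of the plane
separate finite from infinite dimension modulo two, with no need for Slofstra's
embedding theorem.
\end{abstract}

\section{Introduction}

Local constraints that no assignment of numbers satisfies can sometimes be
satisfied by operators. Whether this can happen is decided by a classical
algorithmic property of the constraints, bounded width. The purpose of this paper
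is to make the connection elementary.

\paragraph{Constraint Satisfaction Problems}
A finite set $\Gamma$ of relations on a finite domain defines the problem
$\CSP(\Gamma)$ of assigning values to variables subject to constraints from
$\Gamma$. Each such problem is NP-hard or solvable in polynomial
time~\cite{Bul17,Zhuk20}. The ones solved by local consistency checking, such as
\textsc{2-SAT} and \textsc{Horn-SAT}, are said to have \emph{bounded
width}~\cite{FV98}. The only obstacle to bounded width is the ability to express
linear equations~\cite{BK14}.

\paragraph{Operator Constraint Satisfaction Problems}
In the operator relaxation, the variables take operators as values, and two
operators have to commute only if they share a constraint. The Mermin--Peres
square~\cite{Mer90,Per90} is an unsatisfiable linear system modulo $2$ with a
finite-dimensional operator solution. Such an instance is a gap of the
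\emph{first kind}. An unsatisfiable instance with an infinite-dimensional
solution is a gap of the \emph{second kind}. An instance with an
infinite-dimensional solution but no finite-dimensional one is a gap of the
\emph{third kind}. Atserias, Kolaitis, and Severini classified the gaps of
Boolean CSPs~\cite{AKS19}, and Bulatov and \v{Z}ivn\'y treated arbitrary finite
domains~\cite{BZ}.

\paragraph{Contributions}
We give a new proof of the main result of~\cite{BZ}. Let $R_T$ denote the full
binary relation on the domain. As a constraint, it only asks two operators to
commute.

\begin{theorem}[Main result]\label{thm:main}
Let $\Gamma$ be a finite set of relations on a finite domain.
\begin{enumerate}
\item If $\CSP(\Gamma)$ is NP-hard, then it has gaps of the first and second
kind, and $\CSP(\Gamma\cup\{R_T\})$ has a gap of the third kind.
\item If not, then $\CSP(\Gamma)$ is in P and one of the following holds.
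\begin{enumerate}
\item $\Gamma$ has bounded width, and $\CSP(\Gamma)$ has no gap of any kind.
\item $\Gamma$ has unbounded width and, for some prime $p$, simulates linear
equations over $\Z_p$ while preserving gaps in the sense of
Theorem~\ref{thm:pp}. Then $\CSP(\Gamma)$ has gaps of the first and second kind.
If $p=2$, then $\CSP(\Gamma\cup\{R_T\})$ has a gap of the third kind.
\end{enumerate}
\end{enumerate}
\end{theorem}

Three comments on the statement are in order. First, the informal Theorem~1
of~\cite{BZ} does not display $R_T$, but the formal theorem behind it,
in~\cite[Section~7]{BZ}, has $R_T$ exactly where we do. We prove the formal
version and do not claim that $R_T$ can be dropped. Second, item~1 tacitly assumes
$\mathrm P\ne\mathrm{NP}$, as in~\cite{BZ}. It holds unconditionally if
``NP-hard'' is read as the hard alternative of Theorem~\ref{thm:algebra}\,(2).
Third, the gap of the first kind for odd $p$ was left open in~\cite{BZ} and has
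since been established in~\cite{Cia26,DDZ26,Fre26}. Our proof gives it at no
extra cost.

We quote only the spectral theorem for one normal operator with finite spectrum
and two statements about classical CSPs, Theorems~\ref{thm:barto}
and~\ref{thm:algebra}. Classical results of this type are also the starting point
of the earlier proofs. Everything about operator solutions is proved here,
including the gaps for linear equations. For those, \cite{BZ} relies on
Slofstra's embedding theorem~\cite{Slo20} and on the small cancellation argument
of Slofstra and Zhang~\cite{SZ24}.

\paragraph{Related work}
The proof in~\cite{BZ} simulates singleton linear arc consistency~\cite{Koz21} by
polynomial identities and then follows a chain of reductions, treating finite and
infinite dimension separately. The shortest route we know to the gaps of the
first kind is due to Ciardo~\cite{Cia24,Cia26}. It combines minion homomorphisms,
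the theorem that semidefinite programming solves CSPs of bounded
width~\cite{BK16}, and a lemma of Harding, Jager, and Smith on group-valued
measures~\cite{HJS05}. Karamlou applies the semidefinite argument to commuting
operators as well~\cite{Kar26}. This route does not give gaps of the third kind.

We borrow several ideas. Projective measurements are the usual language of
quantum homomorphisms~\cite{MR16,ABSZ17}. Their equivalence with operator
assignments in finite dimension is credited to Karamlou in~\cite{Cia26}. The
identity in Section~\ref{sec:width} is the familiar reason why quantum
homomorphisms preserve walks (cf.~\cite{MR16}). Section~\ref{sec:pp} is a direct
form of the gadget arguments of~\cite{AKS19,BZ,Cia24,CJM25}. The system in
Section~\ref{sec:first} is the one underlying~\cite{Cia26}. Its unsatisfiability
follows from~\cite{HJS05}, and the case $p=2$ of Lemma~\ref{lem:frame} is due to
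Navara and Pt\'ak~\cite{NP04}. We give a direct proof. Section~\ref{sec:third}
takes from Slofstra~\cite{Slo19} the ideas of encoding conjugations between
commuting involutions and of using a dilation by $2$. It replaces his general
embedding results by one explicit system and a standard dimension count. Gaps of
the third kind modulo odd primes remain open~\cite{AC26}.

\paragraph{Paper structure}
Sections~\ref{sec:prelim} and~\ref{sec:op} fix the definitions.
Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from three results,
which are proved in Sections~\ref{sec:width}, \ref{sec:pp}, and~\ref{sec:gaps}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{CSPs}
A \emph{language} is a finite set $\Gamma$ of relations on a finite set $D$ with
$|D|\ge2$. An instance of $\CSP(\Gamma)$ has finitely many variables and
constraints $\langle(v_1,\dots,v_r),R\rangle$ with $R\in\Gamma$. A
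\emph{classical solution} maps the variables to $D$ so that each \emph{scope}
$(v_1,\dots,v_r)$ is mapped into its relation $R$. Let $\Lin_p$ be the language of
all relations on $\Z_p$ defined by one linear equation in at most three variables.

\paragraph{Bounded width}
An instance is \emph{$(2,3)$-minimal} if any three variables lie in a common
scope and, for all variables $u,v$ (possibly equal), all constraints containing
$u$ and $v$ have the same projection onto $(u,v)$. A \emph{refinement} of an
instance is obtained by shrinking relations and adding constraints on the same
set of variables. The new relations need not belong to $\Gamma$.

\begin{theorem}[Barto~\cite{Bar16}]\label{thm:barto}
Let $\Gamma$ have bounded width. If an instance of $\CSP(\Gamma)$ has a
$(2,3)$-minimal refinement with nonempty relations, then it has a classical
solution.
\end{theorem}

This is the statement that bounded width implies relational width $(2,3)$: the
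$(2,3)$-minimality algorithm never deletes a tuple of such a refinement, and so it
does not reject.

\paragraph{Primitive positive constructions}
A \emph{pp-formula} over $\Gamma$ is an existentially quantified conjunction of
equalities and relations from $\Gamma$. We say that $\Gamma$ \emph{pp-constructs},
or \emph{simulates}, a language $\Delta$ on a set $E$ if there are $k\ge1$ and
maps $g\colon E\to D^k$ and $h\colon D^k\to E$ with the following property. For
each $R\in\Delta$, of arity $r$, some pp-formula $\phi_R$ over $\Gamma$ defines a
relation $\widehat R\subseteq(D^k)^r$ such that
\begin{equation}\label{eq:pp}
g(R)\subseteq\widehat R\qquad\text{and}\qquad h(\widehat R)\subseteq R .
\end{equation}
Here $g$ and $h$ act entrywise. This standard notion is transitive. It covers all
the operations used in~\cite{BZ}: pp-definitions, cores, adding constants to a
core, subalgebras, and factors~\cite{BOP18}.

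\begin{theorem}[see the survey~\cite{BKW17}]\label{thm:algebra}
Let $\Gamma$ be a language.
\begin{enumerate}
\item[(1)] If $\Gamma$ has unbounded width, then it pp-constructs $\Lin_p$ for
some prime $p$~\cite{BK14}.
\item[(2)] Either $\Gamma$ pp-constructs every language, in which case
$\CSP(\Gamma)$ is NP-hard, or $\CSP(\Gamma)$ is in P~\cite{Bul17,Zhuk20}.
\end{enumerate}
\end{theorem}

\paragraph{Measurements}
Hilbert spaces are complex and nonzero, and operators are bounded. A
\emph{measurement} on a finite set $S$ is a family $M=(M_s)_{s\in S}$ of pairwise
orthogonal self-adjoint projections with sum $I$. Its \emph{support} is
$\supp M=\{s\mid M_s\ne0\}$, and we regard $M$ as a measurement on any finite set
containing its support. A map $f\colon S\to S'$ gives a measurement $fM$ on $S'$,
defined by $(fM)_t=\sum_{f(s)=t}M_s$. Clearly
\[
f'(fM)=(f'\circ f)M\qquad\text{and}\qquad\supp fM=f(\supp M).
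\]
The \emph{marginals} of a measurement on $D^r$ are its images under the $r$
coordinate maps. If $M^1,\dots,M^r$ are commuting measurements on $D$, then their
\emph{product} $N_{(a_1,\dots,a_r)}=M^1_{a_1}\cdots M^r_{a_r}$ is a measurement
with marginals $M^1,\dots,M^r$. Conversely, the marginals of any measurement $N$
on $D^r$ commute, and their product is $N$.

\section{Operator CSP}\label{sec:op}

Following~\cite{BZ}, identify $D$ with the set of $d$-th roots of unity, where
$d=|D|$. Represent $R\subseteq D^r$ by a polynomial $P_R$ that equals $1$ on $R$
and $e^{2\pi i/d}$ on $D^r\setminus R$. An \emph{operator solution} on a Hilbert
space $\cH$ assigns to each variable $v$ a normal operator $A_v$ with $A_v^d=I$.
For each constraint $\langle(v_1,\dots,v_r),R\rangle$, the operators
$A_{v_1},\dots,A_{v_r}$ must commute and satisfy $P_R(A_{v_1},\dots,A_{v_r})=I$.

We say that $\CSP(\Gamma)$ has a gap of a given kind if one of its instances is
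such a gap. Classical solutions are the operator solutions on $\C$. A gap of the
first kind is also one of the second kind, because we can tensor a solution with
the identity on $\ell^2$.

The next lemma removes the polynomials, in every dimension.

\begin{lemma}\label{lem:dict}
The formula $A_v=\sum_{a\in D}aM^v_a$ identifies the operator solutions on $\cH$
with the families $(M^v)$ of measurements on $D$ in which every constraint
$\langle(v_1,\dots,v_r),R\rangle$ has a \emph{witness}, that is, a measurement
on $R$ with marginals $M^{v_1},\dots,M^{v_r}$.
\end{lemma}

\begin{proof}
By the spectral theorem, $A$ is normal with $A^d=I$ if and only if
$A=\sum_a aM_a$ for a measurement $M$ on $D$. Each $M_a$ is then a polynomial in
$A$, by interpolation. So $M$ is unique, and two such operators commute exactly
when their measurements do. If $M^{v_1},\dots,M^{v_r}$ commute and have product
$N$, then $P_R(A_{v_1},\dots,A_{v_r})=\sum_{\mathbf a\in D^r}P_R(\mathbf a)N_{\mathbf a}$.
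This equals $I$ if and only if $\supp N\subseteq R$.
\end{proof}

\section{Overview of results and techniques}\label{sec:overview}

\paragraph{Bounded width}
Given an operator solution, we keep the pairs of values whose projections are not
orthogonal. These pairs form a $(2,3)$-minimal refinement, so there are no gaps
(Theorem~\ref{thm:width}).

\paragraph{NP-hard CSPs and unbounded width}
A pp-construction turns solutions into solutions by means of maps between finite
sets. Such maps can be applied to measurements, so pp-constructions preserve gaps
(Theorem~\ref{thm:pp}). We then construct a gap of the first kind for every
$\Lin_p$ and a gap of the third kind for $\Lin_2$ (Theorem~\ref{thm:lin}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item 2(a) is Theorem~\ref{thm:width}, and the claim about P is
Theorem~\ref{thm:algebra}\,(2). In the remaining cases, Theorem~\ref{thm:algebra}
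shows that $\Gamma$ pp-constructs some $\Lin_p$, with $p=2$ in item~1. Now apply
Theorem~\ref{thm:pp} to the gaps given by Theorem~\ref{thm:lin}.
\end{proof}

\section{Bounded width and no gaps}\label{sec:width}

\begin{theorem}\label{thm:width}
If $\Gamma$ has bounded width, then every instance of $\CSP(\Gamma)$ with an
operator solution has a classical solution. Hence $\CSP(\Gamma)$ has no gap of
any kind.
\end{theorem}

\begin{proof}
Let $(M^v)$ be an operator solution. For any variables $u,v$, put
\[
Q_{uv}=\{(a,b)\mid M^u_aM^v_b\ne0\}.
\]
This relation is nonempty because the products sum to $I$. Taking adjoints shows
that $Q_{vu}$ is its converse.

Shrink the relation of each constraint to the support of its witness. The
projection of this support onto two variables $u,v$ of the scope is the support
of the product of $M^u$ and $M^v$, which is $Q_{uv}$. Next, for each triple
$(u,v,w)$ of variables, add the constraint
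\[
\{(a,b,c)\mid (a,b)\in Q_{uv},\ (a,c)\in Q_{uw},\ (c,b)\in Q_{wv}\}.
\]
If $(a,b)\in Q_{uv}$, then some term in
\[
M^u_aM^v_b=\sum_{c\in D}(M^u_aM^w_c)(M^w_cM^v_b)
\]
is nonzero. So the new constraint projects onto $Q_{uv}$, and by symmetry onto
$Q_{uw}$ and $Q_{vw}$. Its projection onto the single variable $u$ is $\supp M^u$,
since $M^u_a=\sum_bM^u_aM^v_b$, and likewise for $v$ and $w$. We have found a
$(2,3)$-minimal refinement with nonempty relations, and Theorem~\ref{thm:barto}
applies.
\end{proof}

\section{Reductions through pp-constructions}\label{sec:pp}

\begin{theorem}\label{thm:pp}
Suppose that $\Gamma$ pp-constructs $\Delta$.
\begin{enumerate}
\item[(1)] If $\CSP(\Delta)$ has a gap of the first or second kind, then
$\CSP(\Gamma)$ has a gap of that kind.
\item[(2)] If $\CSP(\Delta)$ has a gap of the third kind, then so does
$\CSP(\Gamma\cup\{R_T\})$.
\end{enumerate}
\end{theorem}

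Let $\cP$ be an instance of $\CSP(\Delta)$. We may assume that every variable
occurs in a constraint. Let $k,g,h,\phi_R$ be as in~\eqref{eq:pp}, and call the
free variables of $\phi_R$ $x_{ij}$, where $i\le r$ and $j\le k$.

We build an instance $\cP'$. For each variable $v$ of $\cP$, it has variables
$v^1,\dots,v^k$. For each constraint $\langle(v_1,\dots,v_r),R\rangle$, it has a
\emph{block} consisting of fresh copies of all the variables and conjuncts of
$\phi_R$, together with the links $x_{ij}=v_i^j$. The instance $\cP''$ has, in
addition, the constraint $R_T$ on every pair of variables within a block.

By Lemma~\ref{lem:dict}, an equality constraint holds exactly when its two
variables have the same measurement. Merging equated variables therefore does not
affect solvability on any space. So we may regard $\cP'$ as an instance of
$\CSP(\Gamma)$, and $\cP''$ as an instance of $\CSP(\Gamma\cup\{R_T\})$.

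\begin{lemma}\label{lem:pp}
$\cP$ has an operator solution on $\cH$ if and only if $\cP''$ does.
\end{lemma}

The lemma gives Theorem~\ref{thm:pp}\,(2) at once. It also gives~(1), since every
operator solution of $\cP''$ solves $\cP'$, and the two instances have the same
classical solutions.

\begin{proof}[Proof of Lemma~\ref{lem:pp}]
Let $S_R$ be the set of assignments to all the variables of $\phi_R$ that satisfy
its conjuncts, and write $g=(g_1,\dots,g_k)$. By~\eqref{eq:pp}, there are maps
$\sigma\colon R\to S_R$ and $\tau\colon S_R\to R$ with
\[
\sigma(\mathbf a)(x_{ij})=g_j(a_i),\qquad
\tau(s)_i=h\bigl(s(x_{i1}),\dots,s(x_{ik})\bigr).
\]

Suppose that $(M^v)$ solves $\cP$. Assign $g_jM^v$ to $v^j$. For a constraint with
witness $N$, assign the marginals of $\sigma N$ to the variables of its block.
Each conjunct and each $R_T$-constraint of the block is witnessed by the image of
$\sigma N$ under projection onto its scope. The links hold because the marginal at
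$x_{ij}$ is $g_jM^{v_i}$.

Conversely, take a solution of $\cP''$. The measurements in a block commute, so
they have a product $L$. The image of $L$ on the scope of a conjunct is the witness
of that conjunct, and hence $\supp L\subseteq S_R$. For each $v$, the measurements
of $v^1,\dots,v^k$ occur together in some block, so they have a product $K^v$.
Assign $hK^v$ to $v$. The constraint that gave rise to $L$ is then witnessed by
$\tau L$, whose $i$-th marginal is $hK^{v_i}$.
\end{proof}

\section{Unbounded width and gaps}\label{sec:gaps}

It remains to construct gaps for linear equations.

\begin{theorem}\label{thm:lin}
For every prime $p$, $\CSP(\Lin_p)$ has a gap of the first kind, and hence of the
second kind. Moreover, $\CSP(\Lin_2)$ has a gap of the third kind.
\end{theorem}

\subsection{Gaps of the first kind}\label{sec:first}

A \emph{frame} in $\R^n$ is a set of $n$ pairwise orthogonal lines through the
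origin.

\begin{lemma}\label{lem:frame}
Let $n\ge p+3$. If a function $f$ from the lines of $\R^n$ to $\Z_p$ has the same
sum on every frame, then $f$ is constant.
\end{lemma}

The first claim of Theorem~\ref{thm:lin} follows. Take $n=3p$, a variable $x_\ell$
for each line $\ell$, and the equation $\sum_{\ell\in F}x_\ell=1$ for each frame
$F$. By the lemma, a classical solution would be constant, which gives $0=1$ in
$\Z_p$. By compactness, some finite subsystem has no classical solution.

For an operator solution on $\C^n$, let $\Pi_\ell$ be the orthogonal projection
onto the complex span of $\ell$. Give $x_\ell$ the measurement with $M_1=\Pi_\ell$
and $M_0=I-\Pi_\ell$. The equation for $F$ is witnessed by placing $\Pi_\ell$, for
each $\ell\in F$, on the tuple with $1$ in position $\ell$ and $0$ elsewhere.
Finally, an equation in $n$ variables is pp-definable in $\Lin_p$ by means of
partial sums, so Theorem~\ref{thm:pp} transfers the gap to $\CSP(\Lin_p)$.

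\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Write $f(x)$ for the value on the line through $x\ne0$. Two orthogonal bases of a
subspace have the same $f$-sum, since both can be completed to a frame by the same
vectors.

Fix two lines. As $n\ge p+3$, their common orthogonal complement contains a
$p$-dimensional subspace $S$ and a vector $z\perp S$ with $\|z\|^2=(p-1)/2$. Let
$s_0,\dots,s_p\in S$ be the vertices of a regular simplex, so that $\|s_i\|=1$ and
$\langle s_i,s_j\rangle=-1/p$ for $i\ne j$. Let $\mu$ be the $f$-sum of an
orthogonal basis of $S$.

Take any $y\perp S$ with $\|y\|^2=p$. The $p+1$ vectors $y+ps_i$ form an
orthogonal basis of $S\oplus\R y$. For each $i$, the vectors $y+ps_i$ and $y-s_i$
form an orthogonal basis of the plane spanned by $y$ and $s_i$. Thus
\[
\sum_if(y+ps_i)=f(y)+\mu,\qquad f(y+ps_i)+f(y-s_i)=f(y)+f(s_i).
\]
Sum the second equation over $i$ and subtract the first. Since $pf(y)=0$, we get
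\begin{equation}\label{eq:simplex}
\sum_if(y-s_i)=c,\qquad\text{where }c=\sum_if(s_i)-\mu\text{ does not depend on }y.
\end{equation}

Now let $e$ span either of the two lines, with $\|e\|^2=(p+1)/2$. The vectors $e$
and $z-s_i$ are orthogonal and of equal length, so $z+e-s_i$ and $z-e-s_i$ form
another orthogonal basis of their span. Adding~\eqref{eq:simplex} for $y=z+e$ and
for $y=z-e$ gives
\[
2c=(p+1)f(e)+\sum_if(z-s_i).
\]
Hence $f(e)=2c-\sum_if(z-s_i)$, which is the same for both lines.
\end{proof}

\subsection{A gap of the third kind}\label{sec:third}

Write $\Z_2$ multiplicatively as $\{\pm1\}$. The variables then take
\emph{involutions}, that is, self-adjoint unitaries, as values. We use only
equations of the forms $c=ab$ and $b=-a$. The product of two involutions is an
involution exactly when they commute. So an operator solution is just an
assignment of involutions that makes the equations true.

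We first encode a conjugation by a variant of the magic square. Let $G(w,u,v)$ be
the following system, in which $a,b,c_1,\dots,c_5$ are fresh variables:
\[
c_1=aw,\qquad c_2=ub,\qquad c_3=av,\qquad c_4=wb,\qquad c_5=c_1c_2,\qquad c_5=c_3c_4 .
\]

\begin{lemma}\label{lem:conj}
Every operator solution of $G(w,u,v)$ satisfies $wuw=v$. Conversely, let $w,u,v$
be involutions on $\cH$ with $wuw=v$ and $uv=vu$. Then $w\oplus w$, $u\oplus u$,
$v\oplus v$ extend to a solution on $\cH\oplus\cH$.
\end{lemma}

\begin{proof}
The equations give $awub=avwb$, and so $wu=vw$. For the converse, let $w,u,v$ act
diagonally on $\cH\oplus\cH$, let $a$ swap the two summands, and let
$b=I\oplus uv$. Then $a$ commutes with $w$ and $v$, and the involution $b$
commutes with $u$ and $w$. So the first four equations define involutions
$c_1,\dots,c_4$. Conjugation by either $a$ or $w$ turns $c_2=u\oplus v$ into
$v\oplus u$, and back. Therefore $c_1=aw$ commutes with $c_2$, and $c_5=c_1c_2$ is
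an involution. It equals $c_3c_4$ because $wu=vw$.
\end{proof}

To complete the proof of Theorem~\ref{thm:lin}, consider the following system of
$41$ equations:
\begin{gather*}
G(s,x',x),\quad G(s,y',y),\quad G(t,x',x),\quad G(t,y',z),\quad G(r,x',z),\quad G(y,e,\bar e),\\
\bar e=-e,\qquad q_1=yy',\qquad r=q_1s,\qquad q_2=xy',\qquad q_3=xe .
\end{gather*}

\emph{There is no finite-dimensional solution.}
In any solution, $y'$ commutes with $x$, and Lemma~\ref{lem:conj} gives
\[
z=rx'r=yy'(sx's)y'y=y(y'xy')y=yxy .
\]
So the algebra $\mathcal B$ generated by $x,z$ is contained in the algebra
$\mathcal A$ generated by $x,y$. Conjugating by $s$ and then by $t$ takes $(x,y)$
to $(x',y')$ and then to $(x,z)$. Hence $\dim\mathcal B=\dim\mathcal A$, and in
finite dimension this forces $y\in\mathcal B$. But $e$ commutes with $x$ and
anticommutes with $y$, so it commutes with $z=yxy$, and thus with all of
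$\mathcal B$. Then $e=yey=-e$, which is impossible.

\emph{There is an infinite-dimensional solution.}
Consider the maps that send $(\alpha,\beta)\in\R^2$ to
\begin{align*}
x&\colon(-\alpha,\beta), & y&\colon(1-\alpha,\beta), & z&\colon(2-\alpha,\beta), & s&\colon(\beta,\alpha),\\
x'&\colon(\alpha,-\beta), & y'&\colon(\alpha,1-\beta), & t&\colon(2\beta,\alpha/2), & r&\colon(1-\beta,1-\alpha).
\end{align*}
Each is its own inverse and preserves area, so it acts by composition as an
involution on $L^2(\R^2)$. Let $e$ be multiplication by the sign of
$\cos\pi\alpha$, and let $\bar e=-e$. Substitution gives
\[
sx's=tx't=x,\qquad sy's=y,\qquad ty't=rx'r=z,\qquad yey=\bar e,\qquad r=yy's,\qquad xe=ex .
\]
Moreover, $x',y'$ commute with $x,y,z$, since they act on different coordinates,
and $e$ commutes with $\bar e$. So the five equations in the second line of the
system hold with involutions $q_1,q_2,q_3$, and each of the six triples in the
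first line meets the conditions of Lemma~\ref{lem:conj}. The six copies of $G$
have disjoint fresh variables. The lemma therefore extends our operators, acting
diagonally, to a solution on $L^2(\R^2)\oplus L^2(\R^2)$.\qed

\end{document}
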